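\documentclass[12pt]{amsart}
\usepackage[a4paper, margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Qbar{{\overline{\mathbb Q}}}
\def\bb{{\mathbf b}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\disc}{disc}
\numberwithin{equation}{section}

\begin{document}

\title[Squares in arithmetic progressions]{Squares in arithmetic progressions over number fields of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $N$ consecutive terms of a non-constant arithmetic progression in a number field of degree $d$ contain
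$O(dN^{3/5}(\log\log N)^{1/5}+d^5(\log N)^4)$ squares, with an absolute and effective constant.
Thus the exponent found by Bombieri--Zannier over $\Q$ holds uniformly over all number fields of bounded degree.
The main step is a lower bound for the canonical heights of the traces to $\Q$ of certain low degree points on elliptic curves.
\end{abstract}

\section{Introduction}

Let $K$ be a number field, and let $a\in K$ and $q\in K^{\times}$.
We are interested in the number of squares of $K$ among
\[ a+q,\quad a+2q,\quad \ldots,\quad a+Nq. \]
Let $Q_d(N)$ be the maximum of this number over all $K$ with $[K:\Q]\le d$ and all $a,q$.
For $d=1$, there is a well-known conjecture of Rudin \cite{Rudin}.

\begin{conj}\label{Conj:Rudin}
We have $Q_1(N)=O(N^{1/2})$.
\end{conj}

Erd\H{o}s had conjectured that $Q_1(N)=o(N)$.
Szemer\'edi \cite{Szemeredi:squares} deduced this from the theorem of Fermat and Euler that four distinct rational squares are never in arithmetic progression.
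Bombieri--Granville--Pintz \cite{BGP} proved $Q_1(N)\ll N^{2/3}(\log N)^{c}$ for a constant $c$, and Bombieri--Zannier \cite{BZ} improved it to
\begin{equation}\label{Eq:BZ}
Q_1(N)\ll N^{3/5}(\log N)^{c}.
\end{equation}
A derivation of Conjecture \ref{Conj:Rudin} from the $abc$ conjecture is given in the recent preprint \cite{Kravatskiy}.

Much less is known when the field varies.
Xarles \cite{Xarles} proved that non-constant arithmetic progressions of squares in number fields of degree $\le d$ have a finite maximal length $S(d)$, and that $S(2)=5$.
For other fields of small degree, see \cite{Bremner-Siksek}, \cite{GJ}, \cite{GJ-Tho}.
The proof for general $d$ rests on the theorems of Faltings \cite{Faltings} and Frey \cite{Frey} on low degree points, and gives no explicit bound.
Together with Szemer\'edi's theorem \cite{Szemeredi}, it implies $Q_d(N)=o(N)$ for each $d$.
By Behrend's construction \cite{Behrend}, this deduction cannot save a power of $N$.

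It is natural to ask whether a power can be saved uniformly in the field, and whether the exponent has to deteriorate as $d$ grows.
Our main theorem shows that the exponent in (\ref{Eq:BZ}) is valid in every degree.

\begin{thm}\label{MainTheorem}
For all $d\ge1$ and $N\ge16$, we have
\[
Q_d(N)\ \ll\ d\,N^{3/5}(\log\log N)^{1/5}+d^5(\log N)^4 .
\]
The implied constant is absolute and effectively computable.
\end{thm}

The second term can be omitted when $d\le N^{1/7}$.
For $d=1$, the theorem replaces the factor $(\log N)^c$ in (\ref{Eq:BZ}) by $(\log\log N)^{1/5}$.
Applied to a progression consisting only of squares, it gives $S(d)\ll d^5(\log 2d)^4$.

As in \cite{BZ}, we attach a point on an elliptic curve to each quadruple of squares in the progression; see Section \ref{Section:Strategy}.
The curves are defined over $\Q$, but the points are only defined over $K$.
The bound for the Mordell--Weil rank over $K$ given by descent involves the class group of $K$, so it is not uniform.
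We therefore replace each point by its trace to $\Q$.
The difficulty is that a point of large height can have trace zero.
The next theorem shows that this cannot happen for all quadruples at once.
Here $h$ is the absolute logarithmic Weil height, and $\hat h$ is the canonical height, normalized as in Section \ref{Subsection:Statements}.

\begin{thm}[see Theorem \ref{Theorem:Trace}]\label{MainTheorem:Trace}
Let $x$ be an algebraic number of degree $e$, and put $F=\Q(x)$.
Let $N\ge16$, and let $B\subset\{1,\ldots,N\}$ be a set of $M\ge4$ integers such that $(x+m)(x+n)$ is a non-zero square in $F$ for all $m,n\in B$.
For each $S\subset B$ with $|S|=4$, let $E_S$ be the elliptic curve
\[ W^2=\prod_{n\in S}(T+n) \]
with origin $(-\min S,0)$, and let $P_S\in E_S(F)$ be a point with $T=x$.
Then
\[
\binom{M}{4}^{-1}\sum_{S}\hat h(\Tr_{F/\Q}P_S)\ \ge\ e\,h(x)-c_1e^2\Big(\frac{h(x)}{M}+M^2\log N\Big),
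\]
where $c_1$ is an absolute constant.
\end{thm}

This result may be useful elsewhere.
For example, if $M\ge 2c_1e$ and all the groups $E_S(\Q)$ are finite, it bounds $h(x)$ effectively and independently of $F$.

The paper is organized in the following way.
Section \ref{Section:Strategy} reduces Theorem \ref{MainTheorem} to two estimates, one for small height and one for large height.
Theorem \ref{MainTheorem:Trace} is proved in Section \ref{Section:Trace}.
In Section \ref{Section:Runge}, we use Runge's method to show that different quadruples of the same shape give almost orthogonal points.
The two estimates are proved in Section \ref{Section:Applications}.
Appendix \ref{Appendix} contains routine calculations on the curves $E_S$.

\begin{rem}
We do not prove Conjecture \ref{Conj:Rudin}, and we do not lower the exponent $3/5$ over $\Q$.
We have not optimized the powers of $d$.
Some dependence on $d$ is unavoidable, because $1,\ldots,N$ are all squares in $\Q(\sqrt2,\sqrt3,\ldots,\sqrt N)$.
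\end{rem}

\begin{rem}
The proofs are unconditional, and do not use the theorems of Faltings or Szemer\'edi.
Throughout the paper, $N\ge16$ is an integer.
The constants $c_0,c_1,\ldots$ and those implied by $\ll$ and $O(\cdot)$ are absolute and effectively computable.
The number of distinct prime factors of an integer $m\neq0$ is denoted by $\omega(m)$.
\end{rem}

\section{Strategy of the proof}\label{Section:Strategy}

We first remove the field $K$ from the problem.
Let $x\in\Qbar$.
We say that $A\subset\{1,\ldots,N\}$ is \textit{$x$-admissible} if $(x+m)(x+n)$ is a non-zero square in $\Q(x)$ for all $m,n\in A$.

\begin{lem}\label{Lemma:Reduction}
Let $[K:\Q]\le d$, $a\in K$ and $q\in K^\times$.
Put $x=a/q$ and $e=[\Q(x):\Q]$.
Then the set of $n\in\{1,\ldots,N\}$ with $a+qn\in K^{\times2}$ is a union of at most $d/e$ sets which are $x$-admissible.
\end{lem}

\begin{proof}
Put $F=\Q(x)$ and $\Gamma=(F^\times\cap K^{\times2})/F^{\times2}$.
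Kummer theory gives $|\Gamma|\le[K:F]\le d/e$.
If $m,n$ belong to the set in question, then
\[ (x+m)(x+n)=(a+qm)(a+qn)/q^2\ \in\ F^\times\cap K^{\times2}. \]
Hence the classes of the numbers $x+n$ in $F^\times/F^{\times2}$ lie in one coset of $\Gamma$.
The integers $n$ giving the same class form an $x$-admissible set.
\end{proof}

We shall prove the following estimates for admissible sets.

\begin{thm}\label{Theorem:Admissible}
Let $x$ be an algebraic number of degree $e$, and let $A\subset\{1,\ldots,N\}$ be $x$-admissible.
\begin{enumerate}
\item We have $|A|\ll \Lambda\log \Lambda$, where $\Lambda\coloneqq N^{1/2}+e^2(h(x)+\log N)$.
\item There is a constant $c_0$ such that, if $h(x)\ge c_0e^3(\log N)^3$, then
\[ |A|\ll e^{2/5}N^{3/5}(\log\log N)^{1/5}. \]
\end{enumerate}
\end{thm}

Let us deduce Theorem \ref{MainTheorem}.
Since $Q_d(N)\le N$, we may assume $d\le N$.
Let $x$ and $e$ be as in Lemma \ref{Lemma:Reduction}.
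If $h(x)<c_0e^3(\log N)^3$, then $\Lambda\ll N^{1/2}+e^5(\log N)^3$ and $\log\Lambda\ll\log N$.
Hence, whatever the height of $x$ is, every $x$-admissible set satisfies
\[ |A|\ll e^{2/5}N^{3/5}(\log\log N)^{1/5}+e^5(\log N)^4. \]
We multiply this by $d/e$, and add $1$ for a possible zero term of the progression.
This gives Theorem \ref{MainTheorem}.

Part (1) of Theorem \ref{Theorem:Admissible} is a standard application of the large sieve.
The proof of part (2) has three steps.
\begin{itemize}
\item A large set $A$ contains many quadruples lying in short arithmetic progressions.
They give many points on a small number of elliptic curves.
This way of counting, and the resulting exponent, come from \cite{BGP} and \cite{BZ}.

\item If $h(x)$ is large, the points on the same curve are almost orthogonal for the N\'eron--Tate pairing.
This is the principle behind the method of Dem'janenko \cite{Demjanenko} and Manin \cite{Manin}.

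\item On average, the orthogonal projection to the span of the $\Q$-rational points retains at least $1/(2e)$ of the height $h(x)$.
Bessel's inequality then bounds the number of points in terms of Mordell--Weil ranks over $\Q$.
\end{itemize}
Passing from a low degree point to the sum of its conjugates is a familiar idea; see \cite{Abramovich-Harris}, \cite{Frey}, \cite{Kamienny}.
So is estimating the height pairing of two points through their proximity, which goes back to Mumford \cite{Mumford}; see \cite{Silverman:Symmetric} for symmetric products.
These ideas are usually applied to a curve whose genus is large compared with the degree.
In our problem, that would require tuples whose length grows with $e$, and the exponent would tend to $1$.
The third step allows us to work with quadruples for every $e$.

From now on, we fix $x\in\Qbar$ and write
\[ F=\Q(x),\qquad e=[F:\Q],\qquad h=h(x). \]

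\section{A lower bound for the heights of traces}\label{Section:Trace}

\subsection{Statements}\label{Subsection:Statements}

By a \textit{quadruple} we mean a subset $S=\{n_0<n_1<n_2<n_3\}$ of $\{0,1,\ldots,N\}$.
We put
\[
g_1(T)=(T+n_0)(T+n_1),\qquad g_2(T)=(T+n_2)(T+n_3),\qquad \Delta_S=\prod_{i<j}(n_j-n_i).
\]
Let $E_S$ be the smooth projective model of $W^2=g_1(T)g_2(T)$.
It is an elliptic curve over $\Q$ with origin $(-n_0,0)$, and $-(t,w)=(t,-w)$.
Let $\rho_S$ be the rank of $E_S(\Q)$.

We normalize the canonical height by $\hat h(P)=\lim_{m\to\infty}4^{-m}h(X(2^mP))$, where $X$ is the first coordinate on a Weierstrass model.
It defines a Galois invariant inner product $\langle\ ,\ \rangle$ on $E_S(\Qbar)\otimes\R$ with $\|P\|^2=\langle P,P\rangle=\hat h(P)$; see \cite[Section VIII.9]{Silverman:AEC}.
We verify the following facts in Appendix \ref{Appendix}.

\begin{lem}\label{Lemma:Curves}
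Let $S$ be a quadruple.
\begin{enumerate}
\item If $P=(t,w)\in E_S(\Qbar)$ and $w\ne0$, then $\|P\|^2=h(t)+O(\log N)$.
\item If moreover $P'=(t',w')\in E_S(\Qbar)$ with $w'\neq0$ and $t'\ne t$, then
\[
\|P-P'\|^2=h\bigg(\frac{g_1(t)g_2(t')+g_1(t')g_2(t)+2ww'}{(t-t')^2}\bigg)+O(\log N).
\]
\item We have $\rho_S\le2\,\omega(2\Delta_S)\le20\log N$.
\end{enumerate}
\end{lem}

Let $\pi$ be the orthogonal projection of $E_S(\Qbar)\otimes\R$ onto $E_S(\Q)\otimes\R$.
Choose $\sigma_1=\mathrm{id},\sigma_2,\ldots,\sigma_e\in\Gal(\Qbar/\Q)$ such that the numbers $\sigma_jx$ are distinct.
For $P\in E_S(F)$, we have $\Tr_{F/\Q}P=\sum_j\sigma_jP\in E_S(\Q)$.
By Galois invariance, all the points $\sigma_jP$ have the same inner product with any given point of $E_S(\Q)$.
Therefore
\begin{equation}\label{Eq:Projection}
\pi(P)=\frac1e\Tr_{F/\Q}P,\qquad
\|\pi(P)\|^2=\langle P,\pi(P)\rangle=\frac1e\sum_{j=1}^e\langle P,\sigma_jP\rangle .
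\end{equation}

For each $n\in\{1,\ldots,N\}$, we fix $z_n\in\Qbar$ with $z_n^2=x+n$.
If $m,n$ lie in an $x$-admissible set, then $z_mz_n\in F^\times$.
Thus an $x$-admissible quadruple $S$ gives a point
\[ P_S\coloneqq\Big(x,\ \prod_{n\in S}z_n\Big)\in E_S(F). \]
Another choice of square roots changes $P_S$ at most by a sign.
By (\ref{Eq:Projection}), Theorem \ref{MainTheorem:Trace} is equivalent to the following statement.

\begin{thm}\label{Theorem:Trace}
There is a constant $c_1\ge1$ such that every $x$-admissible set $B$ with $M\ge4$ elements satisfies
\[
\binom M4^{-1}\sum_{S\subset B,\ |S|=4}\|\pi(P_S)\|^2\ \ge\ \frac he-c_1\Big(\frac hM+M^2\log N\Big).
\]
\end{thm}

\subsection{Signs attached to a place}\label{Subsection:Signs}

Let $B$ be as in Theorem \ref{Theorem:Trace}.
We fix $\sigma\in\Gal(\Qbar/\Q)$ with $\sigma x\ne x$, and put $x'=\sigma x$ and $z_n'=\sigma z_n$.
We work in a number field containing $z_n$ and $z'_n$ for all $n\in B$.
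For a place $v$ of this field, let $|\cdot|_v$ extend one of the standard absolute values of $\Q$, and let $\nu_v$ be the local degree divided by the global degree.
Thus, for $\alpha$ and $\beta\neq0$ in this field,
\[
\sum_v\nu_v\log|\beta|_v=0,\qquad h(\alpha/\beta)=\sum_v\nu_v\log\max\{|\alpha|_v,|\beta|_v\}.
\]

To keep track of the errors, we put
\[
\kappa_v\coloneqq
\begin{cases}
2N&\text{if $v$ is archimedean},\\
\big|2\prod_{m,n\in B,\ m<n}(n-m)\big|_v^{-1}&\text{otherwise}.
\end{cases}
\]
Then $\kappa_v\ge1$ and
\begin{equation}\label{Eq:Error}
\sum_v\nu_v\log\kappa_v\ll M^2\log N.
\end{equation}
For non-negative real numbers $y,y'$, we write $y\lesssim y'$ if $y\le\kappa_v^{c}\,y'$ with an absolute constant $c$.
We write $y\approx y'$ if $y\lesssim y'$ and $y'\lesssim y$.
For distinct $m,n\in B$, we have
\[
|n|_v\lesssim1,\qquad |m-n|_v\approx1,\qquad |2|_v\approx1,
\]
and we always have $|\alpha+\beta|_v\lesssim\max\{|\alpha|_v,|\beta|_v\}$.

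We measure the proximity of $x$ and $x'$ at $v$ by means of
\[
\mu_v=\max\{1,|x|_v\},\quad \mu'_v=\max\{1,|x'|_v\},\quad
\delta_v=\frac{|x-x'|_v}{\mu_v\mu'_v},\quad \lambda_v=\max\{0,-\log\delta_v\}.
\]
We have $\delta_v\le2$ at the archimedean places, and $\delta_v\le1$ at the others.
Hence $\delta_v\approx\exp(-\lambda_v)$.
Since $h(x')=h$, the product formula gives
\begin{equation}\label{Eq:TotalMass}
\sum_v\nu_v\log(\mu_v\mu'_v)=2h,\qquad \sum_v\nu_v\lambda_v=2h+O(1).
\end{equation}

For distinct $m,n\in B$ and a quadruple $S=\{n_0<n_1<n_2<n_3\}\subset B$, we put
\[
\eta_{m,n}=z_mz'_n-z'_mz_n,\qquad
\theta_S=z_{n_0}z_{n_1}z'_{n_2}z'_{n_3}+z'_{n_0}z'_{n_1}z_{n_2}z_{n_3}.
\]
The identity
\begin{equation}\label{Eq:Identity}
(z_mz'_n)^2-(z'_mz_n)^2=(x-x')(n-m)
\end{equation}
shows that $\eta_{m,n}\ne0$.
Since $|z_n|_v^2\lesssim\mu_v$ and $|z'_n|_v^2\lesssim\mu'_v$, we have
\begin{equation}\label{Eq:TrivialBounds}
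|\eta_{m,n}|_v\lesssim(\mu_v\mu'_v)^{1/2},\qquad |\theta_S|_v\lesssim\mu_v\mu'_v .
\end{equation}
The next lemma improves these bounds for many pairs and quadruples.

\begin{lem}\label{Lemma:Signs}
For every place $v$, there exist a subset $B_v\subset B$ with $M-2$ elements and a map $\varepsilon_v\colon B_v\to\{\pm1\}$ with the following properties.
\begin{enumerate}
\item If $m,n\in B_v$ are distinct and $\varepsilon_v(m)=\varepsilon_v(n)$, then
$|\eta_{m,n}|_v\lesssim(\mu_v\mu'_v)^{1/2}\delta_v$.
\item If $S\subset B_v$ is a quadruple and $\prod_{n\in S}\varepsilon_v(n)=-1$, then
$|\theta_S|_v\lesssim\mu_v\mu'_v\delta_v$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $m_1\in B$ minimize $|x+m_1|_v$, and let $m_2\in B$ minimize $|x'+m_2|_v$.
Let $B_v$ be any subset of $B\setminus\{m_1,m_2\}$ with $M-2$ elements.
For $n\in B_v$, we have
\[
1\approx|n-m_1|_v\lesssim|x+n|_v,\qquad |x|_v\lesssim\max\{|x+n|_v,1\}\lesssim|x+n|_v .
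\]
The same argument applies to $x'$.
Hence
\begin{equation}\label{Eq:Sizes}
|z_n|_v^2\approx\mu_v,\qquad |z'_n|_v^2\approx\mu'_v\qquad(n\in B_v).
\end{equation}

Fix $m_0\in B_v$, and put $u=z'_{m_0}/z_{m_0}$.
For $n\in B_v$, define $r_n$ by $z'_n=u\,r_nz_n$.
By (\ref{Eq:Identity}) and (\ref{Eq:Sizes}), we have $|u|_v^2\approx\mu'_v/\mu_v$, $|r_n|_v\approx1$, and
\[
|r_n^2-1|_v=\bigg|\frac{(x-x')(n-m_0)}{(x+n)(x'+m_0)}\bigg|_v\lesssim\delta_v .
\]
Since $r_n+1$ and $r_n-1$ differ by $2$, one of them has absolute value $\gtrsim1$.
Thus we can choose $\varepsilon_v(n)\in\{\pm1\}$ with
\[ |r_n-\varepsilon_v(n)|_v\lesssim\delta_v. \]
In case (1), this gives $|r_n-r_m|_v\lesssim\delta_v$.
In case (2), we have $\varepsilon_v(n_0)\varepsilon_v(n_1)+\varepsilon_v(n_2)\varepsilon_v(n_3)=0$, and so $|r_{n_0}r_{n_1}+r_{n_2}r_{n_3}|_v\lesssim\delta_v$.
Both assertions now follow from (\ref{Eq:Sizes}) and
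\[
\eta_{m,n}=u\,z_mz_n(r_n-r_m),\qquad
\theta_S=u^2z_{n_0}z_{n_1}z_{n_2}z_{n_3}(r_{n_0}r_{n_1}+r_{n_2}r_{n_3}).\qedhere
\]
\end{proof}

We call a pair as in (1) \textit{even at $v$}, and a quadruple as in (2) \textit{odd at $v$}.
Let $\alpha_v$ be the proportion of the $\binom M2$ pairs in $B$ which are even at $v$.
Let $\beta_v$ be the proportion of the $\binom M4$ quadruples in $B$ which are odd at $v$.

\begin{lem}\label{Lemma:Proportions}
We have $\alpha_v+\beta_v\ge1-O(1/M)$.
\end{lem}

\begin{proof}
Suppose that $\varepsilon_v$ takes the value $1$ exactly $i$ times and the value $-1$ exactly $j$ times.
Put $s=(i-j)/(i+j)\in[-1,1]$.
Since $i+j=M-2$, we have
\begin{align*}
\alpha_v&=\frac{\binom i2+\binom j2}{\binom M2}=\frac{1+s^2}{2}+O(1/M),\\
\beta_v&=\frac{\binom i3j+i\binom j3}{\binom M4}=\frac{1-s^4}{2}+O(1/M).
\end{align*}
The lemma follows from $s^4\le s^2$.
\end{proof}

\subsection{Proof of Theorem \ref{Theorem:Trace}}

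Put $\mathcal E=h/M+M^2\log N$.
Let $\sigma$ be one of $\sigma_2,\ldots,\sigma_e$, and keep the notation of Section \ref{Subsection:Signs}.

We apply the product formula to the non-zero number $\eta_{m,n}$.
We use Lemma \ref{Lemma:Signs} (1) at the places where $\{m,n\}$ is even, and (\ref{Eq:TrivialBounds}) at the others.
By (\ref{Eq:Error}) and (\ref{Eq:TotalMass}), we obtain
\[
0\ \le\ h-\sum_{v:\ \{m,n\}\text{ even at }v}\nu_v\lambda_v+O(M^2\log N).
\]
Averaging over all pairs gives $\sum_v\nu_v\lambda_v\alpha_v\le h+O(\mathcal E)$.
Since $\lambda_v\ge0$, Lemma \ref{Lemma:Proportions} and (\ref{Eq:TotalMass}) imply
\begin{equation}\label{Eq:OddMass}
\sum_v\nu_v\lambda_v\beta_v\ \ge\ h-O(\mathcal E).
\end{equation}

Next, let $S\subset B$ be a quadruple.
We have $\sigma P_S=(x',\prod_{n\in S}z'_n)$.
For the points $P_S$ and $\sigma P_S$, the numerator in Lemma \ref{Lemma:Curves} (2) equals $\theta_S^2$.
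Hence
\[
\|P_S-\sigma P_S\|^2=2\sum_v\nu_v\log\max\{|\theta_S|_v,|x-x'|_v\}+O(\log N).
\]
Recall that $|x-x'|_v=\mu_v\mu'_v\delta_v$.
By (\ref{Eq:TrivialBounds}), the maximum is always $\lesssim\mu_v\mu'_v$.
By Lemma \ref{Lemma:Signs} (2), it is $\lesssim\mu_v\mu'_v\exp(-\lambda_v)$ when $S$ is odd at $v$.
Therefore
\[
\|P_S-\sigma P_S\|^2\ \le\ 4h-2\sum_{v:\ S\text{ odd at }v}\nu_v\lambda_v+O(M^2\log N).
\]
By (\ref{Eq:OddMass}), the average of the right hand side over $S$ is at most $2h+O(\mathcal E)$.
On the other hand, $\|P_S\|^2=\|\sigma P_S\|^2=h+O(\log N)$ by Lemma \ref{Lemma:Curves} (1).
It follows that
\[
\binom M4^{-1}\sum_S\langle P_S,\sigma P_S\rangle\ \ge\ -O(\mathcal E).
\]

Finally, we average (\ref{Eq:Projection}) over $S$.
The term $j=1$ of the sum is $h+O(\log N)$, and each of the other $e-1$ terms has average at least $-O(\mathcal E)$.
Hence the average of $\|\pi(P_S)\|^2$ is at least $h/e-O(\mathcal E)$.
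This proves Theorem \ref{Theorem:Trace}.
\qed

\section{Runge's method and its application}\label{Section:Runge}

The following lemma is a simple case of the quasi-equivalence of heights on a curve.
General explicit results are due to Habegger \cite{Habegger}.
We include the usual argument, which is short in our case.

\begin{lem}\label{Lemma:Runge}
There is a constant $c_2$ with the following property.
Let $f_0,f_1,f_2\in\Z[T]$ have degree $\le4$ and coefficients of absolute value $\le H$, where $H\ge2$.
Assume that $f_1^2-4f_0f_2$ is not a square in $\Q(T)$.
Let $l\ge2$ be an integer with $h(x)\ge c_2l^2\log H$.
If $\xi\in\Qbar$ satisfies $f_2(x)\xi^2+f_1(x)\xi+f_0(x)=0$, then
\[ h(\xi)\le\Big(2+\frac3{l-1}\Big)h(x). \]
\end{lem}

\begin{proof}
Put $\Phi=f_2Z^2+f_1Z+f_0$.
By assumption, $f_2\ne0$ and $\Phi$ has no root in $\Q(T)$.
We look for $U,V,\Psi\in\Z[T,Z]$ with
\[ Z^lV-U=\Phi\Psi. \]
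Here $U,V$ have degree $\le2l$ in $T$ and $\le1$ in $Z$, and $\Psi$ has degree $\le2l-4$ in $T$ and $\le l-1$ in $Z$.
This is a homogeneous linear system of
$(2l+1)(l+2)=2l^2+5l+2$ equations in
$4(2l+1)+(2l-3)l=2l^2+5l+4$ unknowns.
Each equation has at most $16$ non-zero coefficients, all of absolute value $\le H$.
By Cramer's rule and Hadamard's inequality, there is a non-zero integral solution bounded by $(4H)^{2l^2+5l+2}$.

We have $V\ne0$.
Otherwise, comparing degrees in $Z$ gives $\Psi=U=0$.
Write $V=v_0+v_1Z$ with $v_0,v_1\in\Z[T]$.
Since $f_2\neq0$ and $\Phi$ has no root in $\Q(T)$, the polynomial
\[ f_2v_0^2-f_1v_0v_1+f_0v_1^2\ \in\ \Z[T] \]
is non-zero.
Its roots have height $O(l^2\log H)$, and $x$ is one of them if $V(x,\xi)=0$.
Hence $V(x,\xi)\ne0$ if $c_2$ is large enough.
Then $\xi^l=U(x,\xi)/V(x,\xi)$.
Enlarging $c_2$ if necessary, we get
\[
l\,h(\xi)\ \le\ 2l\,h(x)+h(\xi)+O(l^2\log H)\ \le\ (2l+1)h(x)+h(\xi).\qedhere
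\]
\end{proof}

A \textit{pattern} is a quadruple $\bb$ with $\min\bb=0$.
A \textit{copy} of $\bb$ is a quadruple $S=m+k\bb$, where $m$ and $k\ge1$ are integers.
For such a copy, we have an isomorphism of elliptic curves over $\Q$
\[ E_S\to E_{\bb},\qquad (T,W)\mapsto\big((T+m)/k,\ W/k^2\big). \]
It preserves the inner product and commutes with $\pi$.
When $S$ is $x$-admissible, we use it to regard $P_S$ as a point of $E_\bb(F)$.

\begin{prop}\label{Prop:Orthogonal}
There is a constant $c_3$ with the following property.
Let $l\ge1$ be an integer with $h\ge c_3l^2\log N$.
Then every $x$-admissible copy $S$ of a pattern $\bb$ satisfies $\|P_S\|^2\le2h$, and any two distinct such copies $S,S'$ satisfy
\[ |\langle P_S,P_{S'}\rangle|\le h/l . \]
\end{prop}

\begin{proof}
By Lemma \ref{Lemma:Curves} (1), we have $\|P_S\|^2=h+O(\log N)$.
This gives the first assertion.

Write $S=m+k\bb$ and $S'=m'+k'\bb$.
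Let $g_1,g_2$ be the quadratic polynomials attached to $\bb$.
We define elements of $\Q[T]$ by
\[
\tau=\frac{T+m}{k},\quad \tau'=\frac{T+m'}{k'},\quad D=\tau-\tau',\quad
G_1=g_1(\tau)g_2(\tau'),\quad G_2=g_1(\tau')g_2(\tau).
\]
The polynomial $g_1(t)g_2(t')-g_1(t')g_2(t)$ is divisible by $t-t'$ in $\Z[t,t']$, and the quotient has degree $\le1$ in each variable.
Hence $G_1-G_2=DG_3$ with $\deg G_3\le2$.
Since $S\ne S'$, we have $D\ne0$.
A root of $D$ has height $O(\log N)$, so $D(x)\ne0$ if $c_3$ is large.

On $E_\bb$, we have $P_S=(\tau(x),w)$ and $P_{S'}=(\tau'(x),w')$ with $(ww')^2=G_1(x)G_2(x)\neq0$.
By Lemma \ref{Lemma:Curves} (2),
\[
\|P_S\mp P_{S'}\|^2=h(\xi_\pm)+O(\log N),\qquad
\xi_\pm\coloneqq\frac{G_1(x)+G_2(x)\pm2ww'}{D(x)^2}.
\]
Computing the sum and the product of $\xi_+$ and $\xi_-$, we see that they are the roots of
\[ (kk')^2\big(D^2Z^2-2(G_1+G_2)Z+G_3^2\big) \]
at $T=x$.
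This polynomial has degree $\le4$ in $T$ and integer coefficients bounded by $N^{O(1)}$.
Its discriminant with respect to $Z$ is
\[ 16(kk')^4G_1G_2=16\prod_{n\in S}(T+n)\prod_{n\in S'}(T+n). \]
It has a simple root because $S\ne S'$, so it is not a square.

If $c_3$ is large, we can apply Lemma \ref{Lemma:Runge} with $3l+1$ in place of $l$.
It gives $h(\xi_\pm)\le(2+1/l)h$ for both signs.
Expanding $\|P_S\mp P_{S'}\|^2$, we conclude that
\[ 2|\langle P_S,P_{S'}\rangle|\le h/l+O(\log N)\le2h/l.\qedhere \]
\end{proof}

Almost orthogonal vectors cannot all have large projections to a space of small dimension.
We need this in the following form.

\begin{cor}\label{Cor:Bessel}
Let $l\ge1$ be an integer with $h\ge c_3l^2\log N$.
Let $S_1,\ldots,S_t$ be distinct $x$-admissible copies of a pattern $\bb$.
Then
\[ \sum_{j=1}^t\|\pi(P_{S_j})\|^2\ \le\ 3h\,\rho_\bb\Big(1+\frac tl\Big). \]
\end{cor}

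\begin{proof}
Let $J\subset\{1,\ldots,t\}$ have at most $l$ elements.
By Proposition \ref{Prop:Orthogonal}, the absolute values of the entries in each row of the Gram matrix of $(P_{S_j})_{j\in J}$ have sum $\le3h$.
Hence its largest eigenvalue is at most $3h$.
Therefore
\[ \sum_{j\in J}\langle P_{S_j},y\rangle^2\le3h \]
for every unit vector $y\in E_\bb(\Qbar)\otimes\R$.
Summing over an orthonormal basis of $E_\bb(\Q)\otimes\R$, we get
$\sum_{j\in J}\|\pi(P_{S_j})\|^2\le3h\rho_\bb$.
It remains to divide $\{1,\ldots,t\}$ into $\lceil t/l\rceil$ such sets.
\end{proof}

\section{Applications to arithmetic progressions}\label{Section:Applications}

\subsection{Proof of Theorem \ref{Theorem:Admissible} (1)}

We use two classical results.
\begin{itemize}
\item (The large sieve \cite[Theorem 7.14]{IK}.)
If $A\subset\{1,\ldots,N\}$ avoids $a_p<p$ residue classes modulo each prime $p\le Y$, then
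$|A|\sum_{p\le Y}a_p/(p-a_p)\le N+Y^2$.

\item (Weil's bound \cite[Theorem 5.41]{LN}.)
If $p$ is an odd prime and $g\in\mathbb F_p[T]$ is separable of degree $e\ge1$, then
$\big|\sum_{n\in\mathbb F_p}\big(\frac{g(n)}p\big)\big|\le(e-1)\sqrt p$.
\end{itemize}

We may assume that $A$ contains an element $m$.
Let $f(T)=\gamma\prod_{j=1}^e(T+\sigma_jx)\in\Z[T]$ be the primitive minimal polynomial of $-x$.
For $n\in A$, the integer
\[ f(m)f(n)=\gamma^2\,\mathrm N_{F/\Q}\big((x+m)(x+n)\big) \]
is a non-zero square.
Put $\Delta=\gamma f(m)\disc(f)$, which is a non-zero integer.
The Mahler measure of $f$ is $\exp(eh)$.
Hence $|\gamma|\le\exp(eh)$ and $|f(m)|\le(N+1)^e\exp(eh)$.
Mahler's inequality \cite{Mahler} gives $|\disc(f)|\le e^e\exp((2e-2)eh)$.
Thus
\[ \log|\Delta|\ll e^2(h+\log N)\le\Lambda. \]

Let $p>16e^2$ be a prime not dividing $\Delta$.
The reduction of $f(m)f(T)$ modulo $p$ is separable of degree $e$.
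By Weil's bound, its value is a quadratic non-residue on at least
\[ \frac{p-e-(e-1)\sqrt p}{2}\ \ge\ \frac p4 \]
residue classes.
The set $A$ avoids these classes.

Take $Y=c_4\Lambda$ with $c_4\ge32$, so that $Y/2\ge16e^2$.
The interval $(Y/2,Y]$ contains $\gg Y/\log Y$ primes, and $O(\Lambda/\log Y)$ of them divide $\Delta$.
If $c_4$ is large enough, $\gg Y/\log Y$ primes remain.
Since $N\le\Lambda^2$, the large sieve gives
\[ |A|\ll\frac{(N+Y^2)\log Y}{Y}\ll\Lambda\log\Lambda. \]
This proves Theorem \ref{Theorem:Admissible} (1).
\qed

\subsection{Proof of Theorem \ref{Theorem:Admissible} (2)}

We put
\[ Q=|A|,\qquad M=\lceil4c_1\rceil e,\qquad l=\lceil240\,e\log N\rceil . \]
We choose $c_0$ so large that the assumption $h\ge c_0e^3(\log N)^3$ implies
\begin{equation}\label{Eq:LargeHeight}
c_1\Big(\frac hM+M^2\log N\Big)\le\frac h{2e},\qquad h\ge c_3l^2\log N.
\end{equation}
If $Q<4M$, then $Q\ll\min\{e,N\}\le e^{2/5}N^{3/5}$.
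So we may assume $Q\ge4M$.
The integer $L\coloneqq\lceil4MN/Q\rceil$ then satisfies $L\le N$ and $L\le5MN/Q$.

First, we construct many quadruples.
Let $k$ be an integer with $1\le k\le N/L$.
Cutting each residue class modulo $k$ into pieces, we divide $\{1,\ldots,N\}$ into at most $N/L+k\le2N/L$ arithmetic progressions of difference $k$, each with at most $L$ terms.
Inside each of them, we choose as many disjoint $M$-element subsets of $A$ as possible.
We call the chosen sets the \textit{$k$-blocks}.
They cover all but at most $2MN/L\le Q/2$ elements of $A$.
Hence there are at least $Q/(2M)$ of them.

Let $\mathcal S$ be the set of pairs $(k,S)$ such that $1\le k\le N/L$ and $S$ is a quadruple contained in a $k$-block.
There are $\lfloor N/L\rfloor\ge N/(2L)\ge Q/(10M)$ values of $k$.
Therefore
\begin{equation}\label{Eq:ManyQuadruples}
|\mathcal S|\ \ge\ \frac{Q^2}{20M^2}\binom M4\ \gg\ Q^2M^2.
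\end{equation}
We apply Theorem \ref{Theorem:Trace} to each block.
By (\ref{Eq:LargeHeight}), we obtain
\begin{equation}\label{Eq:Lower}
\sum_{(k,S)\in\mathcal S}\|\pi(P_S)\|^2\ \ge\ \frac h{2e}\,|\mathcal S|.
\end{equation}

Next, we bound the same sum from above.
Let $\mathcal P$ be the set of patterns contained in $\{0,\ldots,L-1\}$.
To $(k,S)\in\mathcal S$ we attach the pattern $\bb=(S-\min S)/k\in\mathcal P$.
Let $t_\bb$ be the number of pairs with pattern $\bb$, so that $\sum_\bb t_\bb=|\mathcal S|$.
Since $k$ is determined by $S$ and $\bb$, these pairs give $t_\bb$ distinct copies of $\bb$.
By Lemma \ref{Lemma:Curves} (3), we have $3\rho_\bb/l\le1/(4e)$.
Hence Corollary \ref{Cor:Bessel} gives
\[
\sum_{(k,S)\in\mathcal S}\|\pi(P_S)\|^2\ \le\ 3h\sum_{\bb\in\mathcal P}\rho_\bb+\frac h{4e}\,|\mathcal S|.
\]
Comparing this with (\ref{Eq:Lower}) and dividing by $h$, we get
\begin{equation}\label{Eq:Ranks}
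|\mathcal S|\ \le\ 12e\sum_{\bb\in\mathcal P}\rho_\bb .
\end{equation}

Finally, we sum the ranks.
Each of the six differences whose product is $\Delta_\bb$ takes a given value for at most $L^2$ patterns $\bb\in\mathcal P$.
By Lemma \ref{Lemma:Curves} (3),
\[
\sum_{\bb\in\mathcal P}\rho_\bb\ \ll\ L^3+L^2\sum_{1\le m\le L}\omega(m)\ \ll\ L^3\log\log N.
\]
Together with (\ref{Eq:ManyQuadruples}), (\ref{Eq:Ranks}) and $L\le5MN/Q$, this gives
\[ Q^2M^2\ \ll\ e\Big(\frac{MN}{Q}\Big)^3\log\log N. \]
Since $M\ll e$, we conclude that $Q^5\ll e^2N^3\log\log N$.
This proves Theorem \ref{Theorem:Admissible} (2).
\qed

As explained in Section \ref{Section:Strategy}, Theorem \ref{MainTheorem} now follows.

\appendix

\section{Calculations on the elliptic curves}\label{Appendix}

We prove Lemma \ref{Lemma:Curves}.
Translating $T$ by $n_0$ changes $h(t)$ by $O(\log N)$.
It changes neither $\Delta_S$ nor the number whose height appears in (2).
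Hence we may assume $n_0=0$.

\subsection{A Weierstrass model}

Put $b=n_1n_2n_3$, $X=b/T$ and $Y=bW/T^2$.
Since $X+n_2n_3=n_2n_3(T+n_1)/T$, and similarly for the other indices, $E_S$ has the Weierstrass equation
\begin{equation}\label{Eq:Weierstrass}
Y^2=(X+n_1n_2)(X+n_1n_3)(X+n_2n_3).
\end{equation}
The origin $(T,W)=(0,0)$ corresponds to the point at infinity.
The coefficients of (\ref{Eq:Weierstrass}) are integers bounded by $N^{O(1)}$.
So the heights of its coefficients, its discriminant and its $j$-invariant are $O(\log N)$.
By \cite[Theorem 1.1]{Silverman:Difference}, which bounds the difference between the canonical and Weil heights linearly in these quantities,
\begin{equation}\label{Eq:Difference}
\hat h(P)=h(X(P))+O(\log N)\qquad\text{for all }P\in E_S(\Qbar).
\end{equation}
(Our $\hat h$ is twice the one used there.)
Since $h(b/t)=h(t)+O(\log N)$, assertion (1) follows.

\subsection{The difference of two points}

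Let $(X_1,Y_1)$ and $(X_2,Y_2)$ be the coordinates of $P$ and $P'$ on (\ref{Eq:Weierstrass}), and put $X_3=X(P-P')$.
The line through $P$ and $-P'$ is
\[ Y=\ell(X)\coloneqq\frac{Y_1(X-X_2)+Y_2(X-X_1)}{X_1-X_2}. \]
Subtracting $\ell(X)^2$ from the right hand side of (\ref{Eq:Weierstrass}) gives $(X-X_1)(X-X_2)(X-X_3)$.
We put $r=n_2n_3$ and evaluate at $X=-r$.
This gives
\[ (X_1+r)(X_2+r)(X_3+r)=\ell(-r)^2. \]
We have
\[
X_1+r=\frac{r\,g_1(t)}{t^2},\qquad Y_1=\frac{bw}{t^2},\qquad X_1-X_2=\frac{b(t'-t)}{tt'},
\]
and similar formulas for $X_2+r$ and $Y_2$.
Substituting them, and using $w^2=g_1(t)g_2(t)$ and $w'^2=g_1(t')g_2(t')$, we obtain
\[
X_3+r=\frac{\big(w\,g_1(t')+w'g_1(t)\big)^2}{(t-t')^2g_1(t)g_1(t')}
=\frac{g_1(t)g_2(t')+g_1(t')g_2(t)+2ww'}{(t-t')^2}.
\]
Since $h(X_3+r)=h(X_3)+O(\log N)$, assertion (2) follows from (\ref{Eq:Difference}).

\subsection{The rank}

The cubic in (\ref{Eq:Weierstrass}) has three integer roots, and the product of their differences is $\pm\Delta_S$.
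By complete $2$-descent \cite[Proposition X.1.4]{Silverman:AEC}, the group $E_S(\Q)/2E_S(\Q)$ embeds into $G\times G$.
Here $G\subset\Q^\times/\Q^{\times2}$ is generated by $-1$ and the primes dividing $2\Delta_S$.
Hence $\rho_S+2\le2(\omega(2\Delta_S)+1)$.
Since $\omega(2\Delta_S)\le\log_2(2N^6)\le10\log N$, assertion (3) follows.
\qed

\end{document}
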